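\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,a4wide,url}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newenvironment{proof}{\paragraph*{Proof}}{\hfill$\square$\par\bigskip}

\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\HH{{\mathbb H}}
\newcommand\OO{{\mathcal O}}
\newcommand\CC{{\mathcal C}}
\newcommand\GG{{\mathcal G}}
\newcommand\calH{{\mathcal H}}
\newcommand\calK{{\mathcal K}}
\newcommand\calL{{\mathcal L}}
\newcommand\calP{{\mathcal P}}
\newcommand\calS{{\mathcal S}}
\newcommand\calT{{\mathcal T}}
\newcommand\GL{{\mathrm{GL}}}
\newcommand\SL{{\mathrm{SL}}}
\newcommand\gal{{\mathrm{Gal}}}
\newcommand\Hom{{\mathrm{Hom}}}
\newcommand\gr{{\mathrm{gr}}}
\newcommand\height{{\mathrm h}}
\newcommand\hh{{\hat{\mathrm h}}}
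\newcommand\im{{\mathrm{Im}\,}}
\newcommand\re{{\mathrm{Re}\,}}
\newcommand\eps\varepsilon

\title{Runge's Method and Modular Curves:\\ Bounds Independent of the Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that, under the Runge condition, the height of an $S$-integral point on a modular curve is bounded in terms of the number field alone, independently of the level, the congruence group and~$S$. The bound depends only on the degree of the field, unless the point comes from a $\Q$-curve with integral $j$-invariant and the field has an imaginary quadratic subfield. This exception disappears if the quadratic Dirichlet $L$-functions have no zeros in a half-plane ${\re s>\Theta}$ with ${\Theta<2/3}$.
\medskip

AMS 2020 Mathematics Subject Classification 11G18 (primary), 11G05, 11G16, 11G50 (secondary).
\end{abstract}

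{\footnotesize\tableofcontents}

\section{Introduction}

Consider a subgroup ${G\ni-1}$ of $\GL_2(\Z/N\Z)$, its modular curve~$X_G$, and the complement~$Y_G$ of the cusps. Let~$K$ be a number field containing $\Q(\zeta_N)^{\det G}$, and let~$S$ be a finite set of places of~$K$ that includes the infinite ones. Write $Y_G(\OO_S)$ for the set of ${P\in Y_G(K)}$ whose $j$-invariant is an $S$-integer, $\height(P)$ for the absolute logarithmic height of $j(P)$, and $\CC(G,K)$ for the set of $\gal(\bar K/K)$-orbits of cusps. We call ${P\in Y_G(\OO_S)}$ a \textsl{Runge point over~$K$} when the Runge condition
$$
|\CC(G,K)|>|S|
$$
holds. Bilu and Parent \cite[Theorem~1.2]{BP11} proved that a Runge point satisfies
$$
\height(P)\le 36s^{s/2+1}\bigl(N^2|G|/2\bigr)^s\log 2N,\qquad s=|S|.
$$
Zywina~\cite{Zy24} obtained ${\height(P)\le 4(I+4)^4\log N\le N^{12}\log N}$ for ${N>2}$, where~$I$ is the degree of~$j$ on~$X_G$. Our first result removes the level from the bound.

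\begin{theorem}
\label{tfield}
For every number field~$K$ there is a number $\kappa(K)$ such that ${\height(P)\le\kappa(K)}$ for all Runge points~$P$ over~$K$, whatever $N$, $G$ and~$S$ may be.
\end{theorem}

Thus the Runge points over~$K$, on all modular curves together, have only finitely many $j$-invariants. Outside one special case, even the field matters only through its degree. By a \textsl{$\Q$-curve} we mean a non-CM elliptic curve over~$\bar\Q$ isogenous to all its Galois conjugates.

\begin{theorem}
\label{tdeg}
For every~$d$ there is a number $\kappa(d)$ with the following property. Let~$P$ be a Runge point over a field of degree at most~$d$, with $N$, $G$ and~$S$ arbitrary. Then ${\height(P)\le\kappa(d)}$, unless all of the following hold: $j(P)$ is an algebraic integer, it is the invariant of a $\Q$-curve, and $\Q(j(P))$ contains an imaginary quadratic field.
\end{theorem}

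In particular, there is no exception when~$K$ has a real place. Since ${[K:\Q]\le 2|S|}$, the bound may also be read as a function of~$|S|$ alone. Some dependence on~$d$ is necessary: singular moduli have unbounded height, and each of them gives a Runge point on $X_0(N)$ over its ring class field when~$N$ is a product of sufficiently many split primes.

One would like Theorem~\ref{tdeg} without the exception. We obtain this only conditionally. For ${1/2\le\Theta<1}$, let $\mathrm{RH}(\Theta)$ be the statement that no quadratic Dirichlet $L$-function vanishes in ${\re s>\Theta}$. Let~$\Delta_K$ be the absolute value of the discriminant of~$K$.

\begin{theorem}
\label{trh}
Assume $\mathrm{RH}(\Theta)$, and let ${\eps>0}$. Then every Runge point~$P$ over a field~$K$ of degree at most~$d$ satisfies
$$
\height(P)\le\kappa(d,\Theta,\eps)\,(\log 3\Delta_K)^{1/(2-2\Theta)+\eps}.
$$
If ${\Theta<2/3}$, then $\height(P)$ is bounded in terms of~$d$ alone.
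\end{theorem}

The recent preprint~\cite{OAI26} announces $\mathrm{RH}(7/8)$, which gives the exponent ${4+\eps}$. Theorems~\ref{tfield} and~\ref{tdeg} do not depend on it. Unlike the constants of~\cite{BP11,Zy24}, ours are not effective, because we use the uniform open image theorem of Cadoret and Tamagawa and argue with sequences.

Theorem~\ref{tdeg} is proved in Section~\ref{sproof}. Runge's method, in the form given in Section~\ref{sunits}, shows that a Runge point of large height~$h$ carries an isogeny of degree ${\gg h^2}$. The isogeny theorem allows exactly this order of magnitude, so the comparison of the two estimates, which goes back to~\cite{BP11a}, does not conclude. The same threshold appears in Le Fourn's work~\cite{LF16} on $\Q$-curves over imaginary quadratic fields.

To get past it, we show in Sections~\ref{spair}--\ref{ssym} that a large isogeny forces a strong Galois symmetry. That argument is in the spirit of Dem'janenko and Manin~\cite{Ma69}. It combines a version of Mumford's inequality~\cite{Mu65}, uniform in the level, with the winding element of Mazur and Merel~\cite{Ma77,Me96}. We also use Elkies's description~\cite{El04} of isogeny classes by trees. Only $\Q$-curves survive, and they are treated in Section~\ref{sq} by Frobenius congruences, an idea that goes back to Dobrowolski~\cite{Do79}. Theorems~\ref{tfield} and~\ref{trh} are proved there.

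\subsection{Notations, Conventions}
\label{ssnota}

We regard~$\bar\Q$ as a subfield of~$\C$ and put ${\zeta_N=e^{2\pi i/N}}$ and ${\GG_K=\gal(\bar\Q/K)}$. We write $\omega(n)$ for the number of prime factors of~$n$, $\sigma_1(n)$ for the sum of its divisors, and~$e_N$ for the Weil pairing.

Sums over~$v$ run over the places of a number field~$L$ over which everything in question is defined, with weights ${n_v=[L_v:\Q_v]/[L:\Q]}$. Absolute values extend the standard ones of~$\Q$ and are extended to~$\bar\Q$. Put ${\rho_v=3500}$ for infinite~$v$ and ${\rho_v=1}$ for finite~$v$, and
$$
\height_v(j)=\log^+\bigl(|j|_v/\rho_v\bigr),\qquad\text{so that}\quad \sum_vn_v\height_v(j)=\height(j)+O(1).
$$
For an elliptic curve or a point of a modular curve, $\height$ and~$\height_v$ refer to its $j$-invariant.

For an elliptic curve~$E$ over~$\bar\Q$, the group $\Hom(\mu_\infty,E)$ is the full Tate module twisted by the inverse cyclotomic character. The Weil pairing identifies it with the dual of the Tate module. For an element~$x$ of this group we put ${x[N]=x(\zeta_N)\in E[N]}$. Let $\Omega(E)$ be the set of injective~$x$ up to sign, and $\Omega_N(E)$ its reduction modulo~$N$. If ${\gamma:E\to E'}$ is an isogeny and~$x$ is injective, then ${\gamma\circ x}$ is a positive integer multiple of a unique injective element. This defines a bijection ${\Omega(E)\to\Omega(E')}$. For non-CM curves it does not depend on~$\gamma$, and we use it to identify the two sets.

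We shall use the following known results.

\begin{enumerate}
\item[(A)] \cite[Theorem~1.1]{Pa19}\quad If $E$ and~$E'$ are linked by an isogeny of degree~$n$, then ${|\height(E)-\height(E')|\le10+12\log n}$.

\item[(B)] \cite[Th\'eor\`eme~1.4]{GR14}\quad If $E$ and~$E'$ are non-CM curves over a field of degree at most~$d$, isogenous over~$\bar\Q$, then the cyclic isogeny between them has degree ${\ll_d(1+\height(E))^2}$.

\item[(C)] \cite[Theorem~5.2]{LF16}\quad Let~$E$ be a non-CM curve over a field of degree at most~$d$, and let $m,f$ be coprime odd squarefree integers. Assume that the Galois image on $E[p]$ lies in a Borel subgroup for ${p\mid m}$, and in the normalizer of a Cartan subgroup for ${p\mid f}$. Then ${mf^2\ll_d4^{\omega(f)}(1+\height(E)+\omega(f))^2}$.

\item[(D)] \cite{CT13}, see \cite[Theorem~2.3]{CP18}\quad For a non-CM curve over a field of degree at most~$d$, the index of the $\ell$-adic Galois image in $\GL_2(\Z_\ell)$ is bounded in terms of~$d$ and~$\ell$.

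\item[(E)] \cite[Corollary~14.3]{Ka04}, with~\cite{Sh77}\quad If~$f$ is a newform of weight~$2$ on some $\Gamma_1(N)$ and ${L(f,1)\ne0}$, then the associated abelian variety~$A_f$ has finitely many rational points.
\end{enumerate}

\section{Modular Units and Nearby Cusps}
\label{sunits}

In this section we show that the height of a point is shared evenly among the cusps of $X(N)$. We assume ${N\ge3}$.

\subsection{Nearby Cusps}
\label{ssnear}

On a modular curve, the region ${|j|_v>\rho_v}$ is a disjoint union of open discs, one around each cusp. The disc around a cusp of width~$e$ is mapped isomorphically onto the unit disc by ${t=(\rho_v/j)^{1/e}}$ if~$v$ is infinite, and by ${t=q^{1/e}}$, with~$q$ the Tate parameter, if~$v$ is finite.

Let~$E$ be an elliptic curve over~$\bar\Q$. Suppose that~$v$ is infinite or that ${|j(E)|_v>1}$. Then ${E(\bar L_v)=\bar L_v^\times/q^\Z}$, where in the infinite case we take ${q=e^{2\pi i\tau}}$ with~$\tau$ in the standard fundamental domain. Restricting the uniformization to the roots of unity gives an element
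$$
x_v=x_v(E)\in\Omega(E),
$$
which is free of any choice when ${\height_v(E)>0}$. For finite~$v$ it is invariant under isogeny. For infinite~$v$ it is given by a shortest period. We have ${\log|q|_v^{-1}=\height_v(E)}$, up to $O(1)$ in the infinite case.

A level structure makes~$E$ a point of $X(N)$ and identifies $\Omega_N(E)$ with the set of cusps. If ${\height_v(E)>0}$, then ${x_v\bmod N}$ is the cusp whose disc contains this point.

\subsection{A Combination of Siegel's Functions}

For ${c\in\Omega_N(E)}$ and ${a\in E[N]}$, define ${(c,a)\in\Q/\Z}$, up to sign, by ${e_N(c[N],a)=e^{2\pi i(c,a)}}$. For ${a\ne0}$, let~$g_a$ be the Siegel function attached to~$a$ (see \cite[Chapter~2]{KL81} and \cite[Sections~2 and~4]{BP11}). It is defined up to a root of unity and is integral over $\Z[j]$, and $g_a^{12N}$ is a modular unit on $X(N)$. If ${a=\zeta q^t}$ with ${0\le t<1}$, then ${(x_v,a)=\pm t}$ and
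\begin{gather}
\label{esieg}
\log|g_a|_v=\tfrac12B_2(t)\log|q|_v+r_v(a),\\
r_v(a)=\sum_{n\ge0}\log|1-\zeta q^{n+t}|_v+\sum_{n\ge1}\log|1-\zeta^{-1}q^{n-t}|_v,\nonumber
\end{gather}
where~$B_2$ is the second Bernoulli function, extended with period~$1$. The product of all the~$g_a$ is~$N$ times a root of unity. Indeed, a power of it is a unit on $Y(1)$, so it is constant, and the constant is read off from the $q$-expansion.

Let ${O\subset\Omega_N(E)}$ have density ${\delta=|O|/|\Omega_N(E)|}$. With~$\mu$ the M\"obius function, put
$$
\lambda_a=\frac{4\pi^2}{N^2}\sum_{c\in O}\ \sum_{\substack{k\ge1\\ \gcd(k,N)=1}}\frac{\mu(k)}{k^2}\cos2\pi(k^{-1}c,a),\qquad U_{O,v}=-\sum_{a\ne0}\lambda_a\log|g_a|_v .
$$

\begin{lemma}
\label{lunit}
We have ${U_{O,v}=\bigl(\mathbf 1_O(x_v)-\delta\bigr)\height_v(E)+\eps_v}$, the first term being~$0$ if ${\height_v(E)=0}$. Here ${\eps_v=O(\log N)}$ for infinite~$v$, and ${|\eps_v|\le30\delta\log|N|_v^{-1}}$ for finite~$v$.
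\end{lemma}

\begin{proof}
Since ${|\Omega_N(E)|=\frac12N^2\prod_{p\mid N}(1-p^{-2})}$, we have ${\lambda_0=12\delta}$ and ${|\lambda_a|\le30\delta}$. By orthogonality,
\begin{equation}
\label{efour}
\Bigl|\sum_a\lambda_a\xi(a)\Bigr|\le30\quad\text{for every character $\xi$ of $E[N]$}.
\end{equation}
The expansion ${\frac12B_2(t)=(2\pi^2)^{-1}\sum_{n\ge1}n^{-2}\cos2\pi nt}$ gives, for ${c\in\Omega_N(E)}$,
$$
\sum_{a\in E[N]}\lambda_a\,\tfrac12B_2\bigl((c,a)\bigr)=\sum_{\gcd(kn,N)=1}\frac{\mu(k)}{(kn)^2}\mathbf 1_O(knc)=\mathbf 1_O(c).
$$
The term ${a=0}$ equals~$\delta$. So, whenever~(\ref{esieg}) applies, it remains to bound $\sum_{a\ne0}\lambda_ar_v(a)$.

Let~$v$ be finite. If ${|j|_v>1}$, the numbers $r_v(a)$ are non-positive and their sum is $\log|N|_v$. If ${|j|_v\le1}$, the same holds for the numbers $\log|g_a|_v$. In both cases the estimate follows.

Let~$v$ be infinite, and put ${u=1-N^{-3}}$. Replacing each factor ${1-z}$ in~$r_v$ by ${1-uz}$ gives a continuous function~$r^*$ on the torus $E(\C)$. For non-zero ${a\in E[N]}$ all these factors satisfy ${|1-z|\gg1/N}$, so ${r^*(a)=r_v(a)+O(N^{-2})}$. Expanding the logarithms, we find that the non-zero Fourier coefficients of~$r^*$ are
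$$
-\frac{u^{|k|}\,\im\tau}{2\pi|k\tau+l|^2}\qquad(k,l\in\Z,\ k\ne0).
$$
They are all negative, so their absolute values add up to ${|r^*(0)|\ll\log N}$. By~(\ref{efour}) we get ${\sum_a\lambda_ar^*(a)\ll\log N}$, and the term ${a=0}$ is also $O(\log N)$.
\end{proof}

The product formula gives ${\sum_vn_vU_{O,v}=0}$, and we deduce the following.

\begin{proposition}
\label{pequi}
Let ${O\subset\Omega_N(E)}$ have density~$\delta$. Then, with an absolute implied constant,
$$
\sum_{v\,:\,x_v\in O}n_v\height_v(E)=\delta\,\height(E)+O(\log N).\eqno\square
$$
\end{proposition}

\section{Estimates for the N\'eron--Tate Pairing}
\label{spair}

Let~$X$ be one of the curves $X(N)$, $X_1(N)$, $X_0(N)$ over~$\bar\Q$, with ${N\ge3}$. Let~$J$ be its Jacobian and~$I$ the degree of~$j$. For ${P\in X(\bar\Q)}$, let ${[P]\in J(\bar\Q)\otimes\R}$ be the class of ${P-I^{-1}j^*(\infty)}$. Cusps have class~$0$ by the Manin--Drinfeld theorem, so the map ${P\mapsto[P]}$ commutes with modular correspondences. We write $\langle P,Q\rangle$ for the N\'eron--Tate pairing of~$[P]$ and~$[Q]$, and ${\hh(P)=\langle P,P\rangle}$. All implied constants in this section are absolute.

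\subsection{Green Functions}

On the $j$-line, take the uniform probability measure on the circle ${|j|=\rho_v}$ if~$v$ is infinite, and the Dirac mass at the Gauss point of the Berkovich line if~$v$ is finite. Let~$\nu_v$ be its pull-back to~$X$, divided by~$I$. Let $\gr_v(P,Q)$ be the Green function of~$\nu_v$: it is symmetric, has a singularity $-\log|\cdot|_v$ on the diagonal, has normalized Laplacian ${\delta_Q-\nu_v}$ in~$P$, and has mean zero for~$\nu_v$. For finite~$v$ see~\cite{Zh93,Th05}.

We use the following standard facts. For ${v\nmid N\infty}$, the number $\gr_v(P,Q)$ is the intersection multiplicity of~$P$ and~$Q$ on the smooth model, times $\log|\varpi_v|_v^{-1}$ for a uniformizer~$\varpi_v$. For the natural projections~$\pi$ between modular curves,
\begin{equation}
\label{eproj}
\gr_v(\pi P,Q)=\gr_v(P,\pi^*Q),\qquad\langle\pi P,Q\rangle=\langle P,\pi^*Q\rangle.
\end{equation}
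The N\'eron--Tate pairing of two divisors $D,D'$ of degree~$0$ with disjoint supports is ${-\sum_vn_v\gr_v(D,D')}$; this also fixes its normalization.

On the $j$-line we have ${\gr_v(a,b)=-\log|a-b|_v+\height_v(a)+\height_v(b)+\log\rho_v}$. Taking ${D=P-I^{-1}j^*(a)}$ and ${D'=Q-I^{-1}j^*(b)}$, we obtain for distinct non-cuspidal points
\begin{equation}
\label{eglob}
\langle P,Q\rangle=-\sum_vn_v\gr_v(P,Q)+\frac{\height(P)+\height(Q)+O(1)}I .
\end{equation}

\begin{lemma}
\label{lgreen}
There are numbers ${\beta_v\ge0}$, zero for ${v\nmid N\infty}$ and satisfying ${\sum_vn_v\beta_v\ll\log N}$, such that ${\gr_v\ge-\beta_v/I}$ everywhere.
\end{lemma}

\begin{proof}
By~(\ref{eproj}) we may take ${X=X(N)}$. In each variable, $\gr_v$ is superharmonic off the support of~$\nu_v$. By the minimum principle it suffices to bound $\gr_v(z,z')$ for $z,z'$ in this support.

Let~$v$ be finite. Then~$z'$ is the boundary point of the disc around some cusp~$c$. The function $\gr_v(z,\cdot)$ is harmonic on this disc and continuous at its boundary, so ${\gr_v(z,z')=\gr_v(z,c)}$. Apply Lemma~\ref{lunit} with ${O=\{c\}}$, for which ${\delta=N/I}$. The function
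$$
N^{-1}\bigl(U_{O,v}+\delta\height_v\bigr)=N^{-1}\bigl(\mathbf 1_O(x_v)\height_v+\eps_v\bigr)
$$
has the same Laplacian as $\gr_v(\cdot,c)$, so the two differ by a constant. On the support of~$\nu_v$ its absolute value is at most $30I^{-1}\log|N|_v^{-1}$. Since $\gr_v(\cdot,c)$ has mean zero, we may take ${\beta_v=60\log|N|_v^{-1}}$.

Let~$v$ be infinite. Let~$\calK_t$ be the heat kernel of ${\Gamma(N)\backslash\HH}$, a surface of area ${V=\pi I/3}$. The hyperbolic Green function is
$$
\gr^{\mathrm{hyp}}(z,z')=2\pi\int_0^\infty\bigl(\calK_t(z,z')-V^{-1}\bigr)\,dt .
$$
We have ${\gr_v(z,z')=\gr^{\mathrm{hyp}}(z,z')-\phi(z)-\phi(z')+\int\phi\,d\nu_v}$, where ${\phi(z)=\int\gr^{\mathrm{hyp}}(z,\cdot)\,d\nu_v}$. The function $I\phi$ is the pull-back of its analogue in level~$1$, so ${\phi\ll1/I}$ on the support of~$\nu_v$. On this support we also have ${\calK_1(z,z)\ll1}$, because~$\calK_1$ is at most the heat kernel of level~$1$. By Selberg's theorem~\cite{Sel65}, the spectrum of the Laplacian on functions of mean zero lies in $[3/16,\infty)$. Hence
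$$
\bigl|\calK_t(z,z')-V^{-1}\bigr|\le e^{-3(t-1)/16}\,\calK_1(z,z)^{1/2}\calK_1(z',z')^{1/2}\ll e^{-3t/16}\qquad(t\ge1).
$$
Using this for ${t>1+6\log I}$, and ${\calK_t\ge0}$ for smaller~$t$, we find ${\gr^{\mathrm{hyp}}(z,z')\ge-O(I^{-1}\log N)}$.
\end{proof}

Together with~(\ref{eglob}), the lemma gives an inequality of Mumford's type.

\begin{proposition}
\label{pmum}
There is an absolute constant ${\kappa_0>0}$ such that, with
$$
\eta(P,Q)=\kappa_0I^{-1}\bigl(\height(P)+\height(Q)+\log N\bigr),
$$
any two distinct non-cuspidal points of~$X$ satisfy
$$
\langle P,Q\rangle\le\eta(P,Q)-\sum_{v\nmid N\infty}n_v\gr_v(P,Q)\le\eta(P,Q).\eqno\square
$$
\end{proposition}

\subsection{Comparing the Two Heights}

\begin{proposition}
\label{pcomp}
Let ${P\in Y_0(N)(\bar\Q)}$.
\begin{enumerate}
\item\label{ilow} If ${4p\mid N}$ for an odd prime~$p$, then ${\hh(P)\ge(1/6-2/p)\height(P)-O(\log N)}$.
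\item\label{iup} If $j(P)$ is an algebraic integer, then ${\hh(P)\ll\height(P)+(\log N)^2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In item~(\ref{iup}) we may replace~$N$ by~$4N$, by~(\ref{eproj}) and the Cauchy--Schwarz inequality. So assume ${4\mid N}$. The curve $X_0(4)$ has genus~$0$ and three cusps, and ${\pi:Y_0(N)\to Y_0(4)}$ is \'etale of degree $I/6$, even over $\Z[1/N]$. Let~$D$ be the fiber of~$\pi$ through~$P$, with~$P$ removed. The whole fiber has class~$0$, so~(\ref{eglob}) gives
\begin{equation}
\label{efib}
\hh(P)=-\langle P,D\rangle=\sum_vn_v\gr_v(P,D)-\Bigl(\frac13-\frac2I\Bigr)\height(P)+O(1).
\end{equation}

(\ref{ilow}) Suppose that ${\height_v(P)>0}$. Let~$e_v$ and~$e'_v$ be the widths of the cusps near~$P$ and~$\pi P$, and put ${k=e_v/e'_v}$. If~$t$ is the parameter of~$P$ in its disc, then~$D$ contains the points with parameters~$\zeta t$, where ${\zeta^k=1}$ and ${\zeta\ne1}$. By the minimum principle, ${\gr_v+\beta_v/I}$ is at least the Green function of the disc. The latter is $-\log|t-t'|_v$ for finite~$v$, and $-\log|(t-t')/(1-\bar tt')|$ for infinite~$v$. Its sum over the points ${t'=\zeta t}$ is at least ${(k-1)\log|t|_v^{-1}}$, less $\log k$ in the infinite case. Applying Lemma~\ref{lgreen} to all other points and places, we get
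$$
\sum_vn_v\gr_v(P,D)\ge\sum_vn_v\Bigl(\frac1{e'_v}-\frac1{e_v}\Bigr)\height_v(P)-O(\log N).
$$
A cusp of $X_0(4)$ of width~$e'$ corresponds to a set of density $e'/6$. So Proposition~\ref{pequi} gives ${\sum n_v\height_v(P)/e'_v=\height(P)/2+O(1)}$. The cusp of width~$1$ of $X_0(p)$ corresponds to a set of density ${1/(p+1)}$, and above the other cusp we have ${e_v\ge p}$. Hence ${\sum n_v\height_v(P)/e_v\le2\height(P)/p+O(\log p)}$. Now~(\ref{efib}) gives the result.

(\ref{iup}) For ${v\nmid N\infty}$ we have ${\gr_v(P,D)=0}$, since~$\pi$ is \'etale. Identify $Y_0(4)$ with ${\mathbb P^1\smallsetminus\{0,1,\infty\}}$ and put ${y=\pi P}$. For ${v\mid N\infty}$, the covering~$\pi$ splits over the closed disc with center~$y$ and radius
$$
r_v=(4I)^{-1}\min\{1,|y|_v,|y-1|_v\}.
$$
This is clear for infinite~$v$. For finite~$v$ it follows from the theorem of Dwork and Robba~\cite{DR79}: an algebraic covering of degree~$n$, \'etale over a $p$-adic open disc of radius~$r$, splits over the concentric open disc of radius $r/(np^{1/(p-1)})$.

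On the sheet through~$P$, the function $\gr_v(\cdot,D)$ is subharmonic. By~(\ref{eproj}) and Lemma~\ref{lgreen}, it is at most ${\gr_v(\pi(\cdot),y)+\beta_v/I}$. The maximum principle therefore gives
$$
\gr_v(P,D)\le\log r_v^{-1}+2\log^+|y|_v+\beta_v/I+O(1).
$$
The weighted sum over ${v\mid N\infty}$ is ${O(\height(y)+(\log N)^2)}$, and ${\height(y)\ll\height(P)+1}$.
\end{proof}

\section{Series of Hecke Correspondences}
\label{shecke}

We define three families of correspondences. In each sum we take one isogeny of degree~$n$ for each kernel. On $X_0(N)$, put
$$
H_n(E,C)=\sum_{\gamma:E\to E'}\ \sum_{C'\supset\gamma C}(E',C'),
$$
where~$C'$ is cyclic of order~$N$, and let~$w$ be the Fricke involution. On $X_1(N)$, let $T_n(E,x)$ be the sum of the $(E',\gamma x)$ for which~$\gamma x$ has order~$N$; this is the usual Hecke operator. Finally, put
$$
\widehat T_n(E,x)=\sum_{\beta:E/\langle x\rangle\to E'}\ \sum_{x'}e_N(\beta y,x')\,(E',x').
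$$
Here~$x'$ runs over all points of order~$N$ of~$E'$, and ${y\in E/\langle x\rangle}$ is the image of any ${y_0\in E[N]}$ with ${e_N(x,y_0)=\zeta_N}$.

\subsection{Functional Equations}

The next lemma is a form of the functional equation of Godement and Jacquet~\cite{GJ72}. Its sign is essential for us, so we give the usual theta series proof.

\begin{lemma}
\label{lfe}
Let ${Z,W>0}$ and ${ZW=N}$. In ${\mathrm{End}(J)\otimes\R}$ we have
$$
\sum_{n\ge1}e^{-2\pi n/Z}H_n=-\frac ZW\sum_{n\ge1}e^{-2\pi n/W}H_nw,\qquad
\sum_{n\ge1}e^{-2\pi n/Z}T_n=-\frac1{W^2}\sum_{n\ge1}e^{-2\pi n/W}\widehat T_n .
$$
\end{lemma}

\begin{proof}
Let~$\Gamma$ be $\Gamma_0(N)$ or $\pm\Gamma_1(N)$. Let~$\Phi$ be the characteristic function of the integral matrices ${g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)}$ with ${N\mid c}$, and also ${a\equiv\pm1\bmod N}$ in the second case. For ${g'\in N^{-1}M_2(\Z)}$, let $\widehat\Phi(g')$ be the mean over ${g\bmod N}$ of $\Phi(g)e^{2\pi i(ad'+da'-bc'-cb')}$. Both functions are real and $\Gamma$-invariant on either side. Let $\calS_\Phi(t)$ be the operator
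$$
z\mapsto\sum_{g\in\Gamma\backslash\GL_2^+(\Q)}\Phi(g)e^{-2\pi t\det g}\,(gz).
$$
We claim that
\begin{equation}
\label{efe}
\calS_\Phi(t)=-t^{-2}\calS_{\widehat\Phi}(1/t).
\end{equation}
It suffices to check this on cusp forms~$f$ of weight~$2$.

For ${z,z'\in\HH}$ put ${A=az+b-z'(cz+d)}$, ${B=az+b-\overline{z'}(cz+d)}$ and ${s=4\,\im z\,\im z'}$. Then ${|B|^2-|A|^2=s\det g}$. Put
$$
\phi_t(g)=\bar B^2\exp\bigl(-2\pi t(|A|^2+|B|^2)/s\bigr).
$$
This is a Gaussian on~$\R^4$ times a harmonic polynomial of degree~$2$, and its Fourier transform for the pairing above is $-t^{-4}\phi_{1/t}$. Poisson summation gives ${\sum\Phi(g)\phi_t(g)=-t^{-4}\sum\widehat\Phi(g)\phi_{1/t}(g)}$.

Multiply by $f(z')$, integrate over ${z'\in\Gamma\backslash\HH}$ against the hyperbolic measure, and unfold. If ${\det g>0}$, the Gaussian is $e^{-2\pi t\det g\cosh r}$, where~$r$ is the distance from~$z'$ to~$gz$. Since $f(z')\bar B^2$ is holomorphic in~$z'$, the mean value property shows that the integral over~$\HH$ is
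$$
-4(\im z)^2\,t^{-1}e^{-2\pi t\det g}\,\frac{\det g}{(cz+d)^2}f(gz).
$$
If ${\det g<0}$, the Gaussian is centered at~$\overline{gz}$, where~$\bar B$ vanishes, so the integral is~$0$. If~$g$ has rank~$1$, then $\phi_t(g)$ is constant on horizontal lines once the cusp~$gz$ is moved to~$\infty$, and the contribution is~$0$ because~$f$ is cuspidal. This proves~(\ref{efe}).

It remains to interpret~(\ref{efe}) for ${t=1/Z}$. Let~$z$ stand for ${E=\C/(\Z z+\Z)}$ with ${x=1/N}$. The matrices of determinant~$n$ in the support of~$\Phi$ give~$H_n$, respectively~$T_n$. In the first case, $N\widehat\Phi$ is the characteristic function of the matrices $g\left(\begin{smallmatrix}0&-1/N\\1&0\end{smallmatrix}\right)$ with ${\Phi(g)=1}$, and we get the first formula.

In the second case,~$\widehat\Phi$ is supported on the matrices $\left(\begin{smallmatrix}a&b/N\\c&d/N\end{smallmatrix}\right)$ with $a,b,c,d\in\Z$, where it equals $2N^{-2}\cos(2\pi d/N)$. Put ${n=ad-bc}$, ${\omega_1=az+b/N}$ and ${\omega_2=cz+d/N}$. Such a matrix sends~$z$ to ${E'=\C/(\Z\omega_1+\Z\omega_2)}$ with ${x'=\omega_2/N}$. Multiplication by~$n$ is an isogeny ${\beta:E/\langle x\rangle\to E'}$ of degree~$n$, and it sends ${y=\pm z/N}$ to ${\pm(d\omega_1-b\omega_2)/N}$. So ${e_N(\beta y,x')=\zeta_N^{\pm d}}$, and we get the second formula.
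\end{proof}

\subsection{A Consequence of Positivity}

Let ${P=(E,C)}$ and ${Q=(E',C')}$ be non-CM points of $Y_0(N)$. Let $\deg(P,Q)$ be the least degree of an isogeny ${\gamma:E\to E'}$ with ${\gamma C\subset C'}$, or~$\infty$ if there is none. It equals~$1$ only for ${P=Q}$. Any such~$\gamma$ is a multiple of the minimal one, so the coefficient of~$Q$ in $\sum e^{-2\pi n/Z}H_nP$ is
\begin{equation}
\label{etheta}
\theta_Z(P,Q)=\sum_{k\ge1}e^{-2\pi k^2\deg(P,Q)/Z},\qquad\text{and}\quad 0\le\sqrt{\frac Z{8\deg(P,Q)}}-\theta_Z(P,Q)\le1 .
\end{equation}
Put ${a(P,Q)=2\eta(P,Q)-\langle P,Q\rangle}$ for ${P\ne Q}$, and ${a(Q,Q)=0}$. By Proposition~\ref{pmum},
\begin{equation}
\label{eapos}
a(P,Q)\ge\sum_{v\nmid N\infty}n_v\gr_v(P,Q)\ge0\qquad(P\ne Q).
\end{equation}

\begin{proposition}
\label{ppos}
Let ${1\le Z\le N}$ and ${W=N/Z}$. Then
$$
\sum_R\theta_Z(P,R)\,a(R,Q)\le\hh(Q)\Bigl(\theta_Z(P,Q)+\frac ZW\theta_W(wP,Q)\Bigr)+O\Bigl(\bigl(\height(P)+\height(Q)+\log N\bigr)\Bigl(1+\frac{Z^2}N\Bigr)\Bigr),
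$$
where the implied constant depends only on $\omega(N)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lfe},
$$
\sum_R\Bigl(\theta_Z(P,R)+\frac ZW\theta_W(wP,R)\Bigr)\langle R,Q\rangle=0 .
$$
Substitute ${\langle R,Q\rangle=2\eta(R,Q)-a(R,Q)}$ for ${R\ne Q}$, and discard the non-negative terms $\theta_W(wP,R)a(R,Q)$. It remains to bound the terms containing~$\eta$.

Sorting the isogenies by the order~$k$ of ${\ker\gamma\cap C}$, we find
$$
\deg H_n\le\sum_{k\mid\gcd(n,N)}\sigma_1(k)\sigma_1(n/k).
$$
Hence ${\sum_{n\le B}\deg H_n\ll B^2}$ for all~$B$. By~(A), we get ${\sum_R\theta_Z(P,R)\eta(R,Q)\ll Z^2\eta(P,Q)}$. In the same way, the other sum is ${\ll(Z/W)W^2\eta(P,Q)=N\eta(P,Q)}$. Since ${I\ge N}$, the result follows.
\end{proof}

\subsection{The Winding Relation}

Give $X_1(N)$ the model over~$\Q$ that classifies embeddings ${\mu_N\to E}$. For ${x\in\Omega(E)}$ and ${\sigma\in\GG_\Q}$, the $\sigma$-conjugate of the point $(E,x[N])$ is then $(E^\sigma,(\sigma x)[N])$. This model is $\Q$-isomorphic to the usual one.

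\begin{proposition}
\label{pwind}
Let~$J$ be the Jacobian of this curve, let ${D\in J(\Q)\otimes\R}$, and let ${ZW=N}$. Then
$$
\sum_{n\ge1}\frac{e^{-2\pi n/Z}}nT_nD=\frac1N\sum_{n\ge1}\frac{e^{-2\pi n/W}}n\widehat T_nD .
$$
\end{proposition}

\begin{proof}
Fix ${D'\in J(\bar\Q)}$. By the duality between Hecke operators and cusp forms, ${\phi(z)=\sum\langle T_nD,D'\rangle e^{2\pi inz}}$ is a cusp form of weight~$2$ on $\Gamma_1(N)$. Let~$f$ be a newform of level dividing~$N$ with ${L(f,1)\ne0}$. By~(E), the idempotent of the rational Hecke algebra attached to the Galois orbit of~$f$ kills~$D$, and therefore kills~$\phi$. So~$\phi$ is a combination of forms $f(kz)$ with ${L(f,1)=0}$, and ${\int_0^\infty\phi(it)\,dt=0}$. Split this integral at ${t=1/Z}$ and apply Lemma~\ref{lfe} on $(0,1/Z)$.
\end{proof}

\section{Elliptic Curves with an Isogeny of Large Prime Degree}
\label{ssym}

From now on~$d$ is fixed, and $E/K$ runs through a \textsl{sequence} of non-CM elliptic curves over number fields of degree at most~$d$, with
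$$
h=\height(E)\to\infty .
$$
We omit the index. The symbols $O$, $o$,~$\ll$ and the word ``bounded'' refer to the sequence, and we pass to subsequences freely.

\subsection{The Galois Action on an Isogeny Class}
\label{sstree}

The ${\sigma\in\GG_\Q}$ for which~$E^\sigma$ is isogenous to~$E$ form a group~$\GG_{K_0}$, with ${K_0\subset\Q(j(E))}$. For such~$\sigma$, let ${\gamma_\sigma:E^\sigma\to E}$ be the cyclic isogeny, which is unique up to sign. Through the maps ${\gamma_\sigma\circ\sigma}$, the group~$\GG_{K_0}$ acts on $\Omega(E)$, extending the action of~$\GG_K$.

As in~\cite{El04}, this group also acts on the tree~$\calT_\ell$ of homothety classes of lattices in ${T_\ell E\otimes\Q}$, whose vertices are the curves linked to~$E$ by an isogeny of $\ell$-power degree. The orbit of the vertex~$E$ is finite. It therefore lies on a sphere about its center, which is a fixed vertex or the midpoint of a stable edge. Seen from~$E$, all other vertices of the orbit lie in the direction of the center. This gives the following.

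\begin{lemma}
\label{ltree}
For each prime~$\ell$, at most one subgroup of order~$\ell$ of~$E$ lies in the kernel of a cyclic isogeny from~$E$ to one of its conjugates. \hfill$\square$
\end{lemma}

The main step of the paper is the next proposition.

\begin{proposition}
\label{psym}
Suppose that~$E$ has a $K$-rational subgroup~$C$ of squarefree order ${m>1}$. Suppose that $\omega(m)$ is bounded and that the least prime factor~$p$ of~$m$ tends to infinity. Fix an integer ${M\ge1}$. Then the following hold along a subsequence.
\begin{enumerate}
\item\label{iconj} The group~$C$ is contained, with bounded index, in the kernel of a cyclic isogeny from~$E$ to one of its conjugates.
\item\label{ichar} The character of~$\GG_K$ on $\Hom(\mu_m,C)$ has an image of bounded index in $(\Z/m\Z)^\times$.
\item\label{iorb} There is a $\GG_{K_0}$-orbit in $\Omega(E)$ whose reduction modulo~$Mm$ contains every~$x$ with ${x[m]\in C}$.
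\end{enumerate}
\end{proposition}

The proof occupies the rest of this section.

\subsection{A Linear Relation}

The degree of~$\gamma_\sigma$ takes at most~$d$ values. Passing to a subsequence and replacing~$M$ by a multiple, we may assume that ${4\mid M}$, and that each of these values either divides~$M$ or tends to infinity. Put
$$
N=Mm,\qquad W=p^{1/4},\qquad Z=N/W .
$$
By~(B) we have ${\log N\ll\log h}$. Choose ${x\in\Omega(E)}$ with ${x[m]\in C}$ such that, for each prime ${\ell\mid M}$, the point $x[\ell]$ avoids the subgroup of Lemma~\ref{ltree}. Conjugating by~$\sigma$, we find
\begin{equation}
\label{egen}
\gamma_\sigma\bigl((\sigma x)[\ell]\bigr)\ne0\qquad(\sigma\in\GG_{K_0},\ \ell\mid M).
\end{equation}
For ${\sigma\in\GG_\Q}$ put ${x_\sigma=(\sigma x)[N]}$, and let ${y_\sigma\in E^\sigma/\langle x_\sigma\rangle}$ be the point in the definition of~$\widehat T_n$. Let ${\calP\subset Y_0(N)}$ consist of the points $(E^\sigma,\langle x_\sigma\rangle)$ and their images under~$w$. Its cardinality is bounded.

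Let~$\chi$ be an even Dirichlet character modulo~$N$, which may vary arbitrarily along the sequence. For each ${R\in Y_0(N)(\bar\Q)}$ choose a lift ${\tilde R=(E',x')\in Y_1(N)}$, and put
$$
[R]_\chi=\sum_{b\in(\Z/N\Z)^\times/\pm1}\bar\chi(b)\,\langle b\rangle[\tilde R],
$$
where $\langle b\rangle$ is the diamond operator. Use Proposition~\ref{pwind} with ${D=\int[(E^\sigma,x_\sigma)]\,d\sigma}$, the average over~$\GG_\Q$, and apply $\sum\bar\chi(b)\langle b\rangle$ to both sides. We obtain
\begin{equation}
\label{erel}
\sum_R\bigl(c'(R)-c''(R)-c'''(R)\bigr)[R]_\chi=0,
\end{equation}
where
\begin{align*}
c'(R)&=\int\sum_{\substack{\pm\gamma:E^\sigma\to E'\\ \gamma x_\sigma=bx'}}\chi(b)\frac{e^{-2\pi\deg\gamma/Z}}{\deg\gamma}\,d\sigma,\\
c''(R)+c'''(R)&=\int\sum_{\pm\beta:E^\sigma/\langle x_\sigma\rangle\to E'}\frac{e^{-2\pi\deg\beta/W}}{\deg\beta}\cdot\frac1N\sum_{b\bmod N}\chi(b)\,e_N(\beta y_\sigma,x')^b\,d\sigma .
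\end{align*}
Here $c''(R)$ collects the terms with ${e_N(\beta y_\sigma,x')^M=1}$, and $c'''(R)$ collects the others.

In the terms of~$c'''$, the additive character is non-trivial modulo some prime factor of~$m$. So the Gauss sum over~$b$ has absolute value at most $N/\sqrt p$. In the terms of~$c''$, the isogeny $M\beta$ maps $\langle y_\sigma\rangle$ into $\langle x'\rangle$, and $\langle y_\sigma\rangle$ is the level structure of $w(E^\sigma,\langle x_\sigma\rangle)$. Since ${M^2W\le Z}$ for large~$p$, it follows that
\begin{equation}
\label{ec}
c(R):=|c'(R)-c''(R)|\ll\sum_{P\in\calP}\frac{e^{-2\pi\deg(P,R)/Z}}{\deg(P,R)} .
\end{equation}

\subsection{The Coefficients Tend to Zero}

\begin{lemma}
\label{lzero}
We have ${c(R)=o(1)}$, uniformly in~$R$ and~$\chi$.
\end{lemma}

\begin{proof}
Since~$\chi$ is arbitrary, it suffices to show that every subsequence has a further subsequence along which ${\sup_Rc(R)\to0}$. Put ${\deg R=\min_{P\in\calP}\deg(P,R)}$, and list the points with ${\deg R<\infty}$ as $Q_1,Q_2,\ldots$, in order of non-decreasing $\deg R$. We may assume that ${\calP=\{Q_1,\ldots,Q_r\}}$ with~$r$ fixed. For fixed~$B$, boundedly many points have ${\deg R\le B}$. For fixed~$j$, the number $\deg Q_j$ is bounded, as one sees from isogenies of $2$-power degree.

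Fix~$j$ and put ${Q=Q_j}$. By~(A) we have ${\height(Q)\sim h}$, so eventually ${\hh(Q)\ge h/7}$ by Proposition~\ref{pcomp}. Put ${A(R,Q)=a(R,Q)/\hh(Q)}$. For fixed~$l$, Proposition~\ref{ppos} and~(\ref{etheta}) eventually give
\begin{equation}
\label{esuper}
\sum_R\theta_{Z'}(Q_l,R)A(R,Q)\le\theta_{Z'}(Q_l,Q)+O\bigl(1+Z'^{\,3/2}N^{-1/2}\bigr)\qquad(1\le Z'\le N),
\end{equation}
with an implied constant independent of~$j$ and~$l$.

We now pair~(\ref{erel}) with~$\tilde Q$. Let ${R\ne Q}$. The $\varphi(N)/2$ lifts of~$R$ have pairings with~$\tilde Q$ that add up to $\langle R,Q\rangle$. Each of them is at most $2\eta(R,Q)/\varphi(N)$, by Proposition~\ref{pmum} on $X_1(N)$. So their absolute values add up to at most $a(R,Q)$. Arguing in the same way with the lifts of~$Q$ other than~$\tilde Q$, we obtain
$$
\bigl|\langle[R]_\chi,\tilde Q\rangle\bigr|\le a(R,Q)\quad(R\ne Q),\qquad\bigl|\langle[Q]_\chi,\tilde Q\rangle\bigr|\ge\hh(Q)-2\eta(Q,Q)\sim\hh(Q).
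$$
The classes of the points~$R$ above a given curve~$E'$ add up to~$0$. Hence, if~$E'$ is the target of an isogeny~$\beta$ of degree~$n$, the sum of $A(R,Q)$ over these points is $O(\log2n)$. Therefore
$$
|c'''(Q)|+\sum_R|c'''(R)|A(R,Q)\ll p^{-1/2}\sum_{n\ge1}\frac{\sigma_1(n)\log2n}ne^{-2\pi n/W}=o(1),
$$
and we conclude that
\begin{equation}
\label{esub}
c(Q)\le\sum_Rc(R)A(R,Q)+o(1).
\end{equation}

The tail of this sum is uniformly small. Indeed, for ${n>B\ge2}$ we have
$$
\frac{e^{-2\pi n/Z}}n\ll\int_{1/Z}^{1/Z+1/B}e^{-2\pi nt}\,dt .
$$
By~(\ref{ec}) and~(\ref{esuper}), the points with ${\deg R>B}$ contribute to~(\ref{esub}) an amount
$$
\ll\int_{1/Z}^{1/Z+1/B}\bigl(t^{-1/2}+t^{-3/2}N^{-1/2}\bigr)dt\ll B^{-1/2}+W^{-1/2}.
$$

Take ${Z'=N^{1/3}}$ in~(\ref{esuper}) and divide by $\sqrt{Z'/8}$. The term ${R=Q_l}$ shows that $A(Q_l,Q_j)$ is bounded. By diagonal extraction we may assume that all the limits
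$$
c_j=\lim c(Q_j),\qquad A_{ij}=\lim A(Q_i,Q_j),\qquad\psi_{ij}=\lim\deg(Q_i,Q_j)^{-1/2}
$$
exist. They are non-negative, with ${A_{jj}=0}$, ${\psi_{jj}=1}$, and ${\psi_{ij}\le2^{-1/2}}$ for ${i\ne j}$. From (\ref{etheta}), (\ref{esuper}), (\ref{esub}) and the tail estimate we get
\begin{equation}
\label{elim}
\sum_i\psi_{li}A_{ij}\le\psi_{lj},\qquad c_j\le\sum_ic_iA_{ij}\qquad(j,l\ge1).
\end{equation}

We finish with a maximum principle. Put ${\psi_j=\sum_{l\le r}\psi_{lj}}$. Then ${\psi_j>0}$, ${\psi_j\to0}$, and ${c_j\ll\psi_j^2}$ by~(\ref{ec}). Suppose that some~$c_j$ is non-zero. Then $c_j/\psi_j$ attains a positive maximum on a finite set~$\Sigma$ of indices. For ${j\in\Sigma}$, the inequalities~(\ref{elim}) force ${\sum_i\psi_iA_{ij}=\psi_j}$, and ${A_{ij}=0}$ for ${i\notin\Sigma}$. So the numbers $\psi_iA_{ij}/\psi_j$ are the transition probabilities, from~$j$ to~$i$, of a Markov chain on~$\Sigma$.

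For every~$l$, the function ${j\mapsto\psi_{lj}/\psi_j}$ is superharmonic for this chain, so it is constant on each recurrent class. Since ${A_{jj}=0}$, a recurrent class contains two distinct indices~$i$ and~$j$. Taking ${l=i}$ and then ${l=j}$, we find ${\psi_{ij}\psi_{ji}=1}$, a contradiction. Thus all~$c_j$ vanish. As ${c(R)\ll1/\deg R}$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{psym}}

We evaluate the coefficients at ${\tilde R=(E,x')}$, where~$x'$ is any point of order~$N$ with ${Mx'\in C}$.

Consider a term of $c''(R)$. The composite of~$\beta$ with the quotient map is an isogeny ${E^\sigma\to E}$ that kills~$x_\sigma$. It equals~$n\gamma_\sigma$ for some integer~$n$, and ${M\mid n}$ by~(\ref{egen}). So the order of~$\beta y_\sigma$ divides~$m$. The condition defining~$c''$ therefore says that ${\beta y_\sigma\in C}$, and it implies ${e_N(\beta y_\sigma,x')=1}$. Hence ${c''(R)=0}$ for ${\chi\ne1}$, while for ${\chi=1}$ the coefficient $c''(R)$ is a number~$c_0$ independent of~$x'$.

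If $\deg\gamma_\sigma$ divides~$M$, then $\gamma_\sigma x_\sigma$ has order~$N$ by~(\ref{egen}). Let~$\varrho$ be the image of the measure $d\sigma/\deg\gamma_\sigma$, restricted to these~$\sigma$, under the map ${\sigma\mapsto\pm\gamma_\sigma x_\sigma}$. It is supported on the reduction of the $\GG_{K_0}$-orbit of~$x$. The other~$\sigma$ contribute $o(1)$ to $c'(R)$, and so
$$
c'(R)=L(2,\chi)\,\hat\varrho(\chi)+o(1),\qquad\hat\varrho(\chi)=\sum_{b\in(\Z/N\Z)^\times/\pm1}\chi(b)\varrho(\pm bx').
$$
Note that ${1\ll|L(2,\chi)|\ll1}$.

Take ${\chi=1}$ and ${x'=x[N]}$. The point~$R$ has bounded degree over~$\Q$, so ${\hat\varrho(1)\gg1}$, and Lemma~\ref{lzero} gives ${c_0\gg1}$. Thus some~$\beta$ occurring in~$c_0$ has bounded degree. We have ${n^2\deg\gamma_\sigma=N\deg\beta}$ with~$m$ squarefree, so~$n$ is prime to~$m$. Hence $\ker\gamma_\sigma$ contains~$C^\sigma$ with bounded index. Conjugating by~$\sigma^{-1}$ proves item~(\ref{iconj}).

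For every~$x'$, Lemma~\ref{lzero} now gives
\begin{equation}
\label{ehat}
\hat\varrho(1)\gg1,\qquad\hat\varrho(\chi)=o(1)\quad(\chi\ne1).
\end{equation}
Put ${K'=K(E[M])}$. The group~$\GG_{K'}$ acts on ${x\bmod N}$ through a character. Let ${\Lambda\subset(\Z/N\Z)^\times}$ be generated by its values and~$-1$, and let~$s$ be the index of~$\Lambda$. The measure~$\varrho$ is $\Lambda$-invariant and is supported on at most ${[K':\Q]}$ orbits of~$\Lambda$. So the number~$t$ of cosets $b\Lambda$ with ${\varrho(\pm bx')\ne0}$ is bounded, and ${t\ge1}$.

By the Parseval and Cauchy--Schwarz inequalities, ${\sum|\hat\varrho(\chi)|^2\ge(s/t)\hat\varrho(1)^2}$, the sum being over the~$s$ characters trivial on~$\Lambda$. If ${t<s}$, some ${\chi\ne1}$ satisfies
$$
|\hat\varrho(\chi)|^2\ge\frac{s/t-1}{s-1}\hat\varrho(1)^2\ge\frac{\hat\varrho(1)^2}{t^2},
$$
contrary to~(\ref{ehat}). Hence ${t=s}$. So~$s$ is bounded, which proves item~(\ref{ichar}), and ${\varrho(\pm x')\ne0}$, which proves item~(\ref{iorb}). \hfill$\square$

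\section{The Galois Orbits on $\Omega(E)$}
\label{sorb}

We keep the sequence $E/K$ of Section~\ref{ssym}, without assuming that~$E$ has any isogeny. Our aim is to show that each $\GG_K$-orbit becomes large on a suitable isogenous curve.

\subsection{The Large Primes}

\begin{lemma}
\label{ltypes}
There is a constant ${p_0\ge25d}$ such that, for all but finitely many terms of the sequence and all primes ${p>p_0}$, the image of~$\GG_K$ in $\GL(E[p])$ is of one of the following types.
\begin{enumerate}
\item[(i)] It contains $\SL_2(\F_p)$.
\item[(ii)] It stabilizes exactly one line~$C_p$ and has order divisible by~$p$, and the same holds for $E/C_p$.
\item[(iii)] It lies in the normalizer of a non-split Cartan subgroup.
\end{enumerate}
At most~$d$ primes ${p>p_0}$ are of type~(ii).
\end{lemma}

\begin{proof}
Item~(\ref{iconj}) of Proposition~\ref{psym}, with~$m$ prime and~$60d$ in place of~$d$, yields a constant~$b$ with the following property. If a non-CM curve of height greater than~$b$, over a field of degree at most~$60d$, has a rational subgroup of prime order greater than~$b$, then this subgroup has index at most~$b$ in the kernel of a cyclic isogeny to a conjugate. Indeed, counterexamples for ${b=1,2,\ldots}$ would form a sequence contradicting the proposition.

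Take ${p_0>b}$. By Lemma~\ref{ltree}, over an extension of~$K$ of degree at most~$60$ the curve~$E$ has at most one rational subgroup of order~$p$. The same holds for its $K$-isogenous curves, whose heights are ${\sim h}$ by~(A) and~(B). This excludes the normalizers of split Cartan subgroups, the exceptional subgroups, and the reducible subgroups of order prime to~$p$. The classification in \cite[\S2]{Se72} leaves the three types. Distinct primes of type~(ii) lead to distinct conjugates of $j(E)$.
\end{proof}

Let~$m$ be the product of the primes of type~(ii), and~$f$ the product of the primes of type~(iii). Passing to a subsequence and enlarging~$p_0$, we may assume that either ${m=1}$ throughout, or the least prime factor of~$m$ tends to infinity. By~(C), and since ${\omega(f)=o(\log f)}$ for large~$f$, we have
\begin{equation}
\label{elf}
mf^2\ll4^{\omega(f)}h^2,\qquad\log mf\ll\log h,\qquad\omega(f)=o(\log h).
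\end{equation}
Put ${C=\sum_{p\mid m}C_p}$, and ${E_{m'}=E/C[m']}$ for ${m'\mid m}$. Every prime ${p>p_0}$ has the same type for~$E_{m'}$ as for~$E$.

\subsection{Level and Density of the Orbits}

\begin{proposition}
\label{porb}
Along a subsequence, there is a fixed integer ${M\ge3}$ with the following properties.
\begin{enumerate}
\item\label{ilev} For each ${m'\mid m}$, every $\GG_K$-orbit in $\Omega(E_{m'})$ is the full preimage of its reduction modulo~$Mmf$.
\item\label{idens} Every $\GG_K$-orbit has density ${\gg(6d)^{-\omega(f)}}$ in $\Omega(E_{m'})$ for some ${m'\mid m}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(\ref{ilev}) We treat~$E$; the argument for~$E_{m'}$ is the same. For ${p>p_0}$ we divide the primitive vectors of~$T_pE$, and likewise those of its twist, into \textsl{cells}. For type~(i) there is a single cell. For type~(iii) the cells are the classes modulo~$p$. For type~(ii) they are the preimages of the non-zero elements of~$C_p$ and of the non-zero elements of $E[p]/C_p$. Passing to $E/C_p$ exchanges these two kinds of cells.

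We claim that for each ${p>p_0}$ some subgroup of~$\GG_K$ acts trivially on all~$T_\ell E$ with ${\ell\ne p}$, and has the cells as its orbits. The subgroups we construct preserve the cells of both~$T_pE$ and its twist. A group has equally many orbits on a finite module and on its dual, so it suffices to check transitivity on the cells of~$T_pE$.

Let~$\calH$ be the image of~$\GG_K$ in $\prod_\ell\GL(T_\ell E)$. If~$p$ has type~(i), then~$\calH$ contains the factor $\SL_2(\Z_p)$, because $\mathrm{PSL}_2(\F_p)$ is not a subquotient of any other $\GL_2(\Z_\ell)$; see \cite[IV.3.4]{Se68}. This proves the claim for type~(i).

Let ${\calH_0\subset\calH}$ be the closed subgroup generated by the squares, and~$\calH_1$ its closed commutator subgroup. Then~$\calH_1$ contains the factors $\SL_2(\Z_p)$ of type~(i), and its projection at any other ${p>p_0}$ is a pro-$p$ group. By coprimality of orders,~$\calH_1$ is the direct product of its projections at the primes ${p>p_0}$ and its projection to $\prod_{\ell\le p_0}\SL_2(\Z_\ell)$. The last projection contains a principal congruence subgroup of fixed level~$M$. This follows from~(D), since a closed subgroup of $\prod_{\ell\le p_0}\GL_2(\Z_\ell)$ that is trivial modulo each~$\ell$ is the product of its projections. Hence item~(\ref{ilev}) follows from the claim.

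Let ${p\mid mf}$. Choose an extension~$\calK$ of a $p$-adic completion of~$K$ over which~$E$ is semistable, with absolute ramification index ${e\le6d}$.

Suppose first that the reduction is ordinary or multiplicative. Then inertia contains an element whose eigenvalues on $E[p]$ lie in~$\F_p$ and have a ratio of order at least ${(p-1)/e>4}$. So~$p$ has type~(ii), and~$\calH$ acts on~$T_pE$ by matrices that are upper triangular modulo~$p$. On those that are unipotent modulo~$p$, the map
$$
\left(\begin{smallmatrix}*&b\\c&*\end{smallmatrix}\right)\mapsto(b,c/p)\in\F_p^2
$$
is a homomorphism. Neither coordinate vanishes identically on its image, by the definition of type~(ii). Some element of~$\calH_0$ acts on this image by conjugation as $\mathrm{diag}(\alpha,\alpha^{-1})$ with ${\alpha\ne\pm1}$. So the image is~$\F_p^2$, and, taking commutators, so is the image of~$\calH_1$. Now~$\F_p^2$ is the Frattini quotient of the pro-$p$ Iwahori subgroup of $\SL_2(\Z_p)$. Thus~$\calH_1$ contains this subgroup, whose orbits are the cells.

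Suppose now that the reduction is supersingular. The inertia group of~$\calK$ acts trivially on~$T_\ell E$ for ${\ell\ne p}$, and we use its wild part. Normalize the valuation to have value group~$\Z$ on~$\calK$. Let~$a$ be the valuation of the coefficient of~$T^p$ in the series $[p](T)$ of the formal group. The Newton polygons of $[p](T)$ and ${[p](T)-z}$ give the following (compare \cite[\S1]{Se72}).
\begin{itemize}
\item If ${a\ge e}$, the points of order~$p^k$ have valuation $e/\bigl((p^2-1)p^{2k-2}\bigr)$. Inertia acts on $E[p]$ through a subgroup of index at most~$e$ of a non-split Cartan subgroup, so~$p$ has type~(iii).
\item If ${a<e}$, then $E[p]$ contains a canonical line, and the points of order~$p^k$ not lying above it have valuation $a/\bigl((p-1)p^{2k-1}\bigr)$. So~$p$ has type~(ii), and the line is~$C_p$.
\end{itemize}
The orbits of wild inertia on these points have at least $p^{2k-2}$ and $p^{2k-1}$ elements respectively. These are the sizes of the corresponding cells modulo~$p^k$. For the remaining cells of type~(ii), apply the same argument to $E/C_p$. This proves the claim.

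(\ref{idens}) Let~$O$ be an orbit, and let~$m'$ be the product of the primes ${p\mid m}$ such that ${x[p]\in C_p}$ for ${x\in O}$. Put ${E'=E_{m'}}$, and let~$C'$ be its rational subgroup of order~$m$. In $\Omega(E')$, the elements of~$O$ satisfy ${x[p]\notin C'}$ for all ${p\mid m}$. Their cells at these primes are indexed by the generators of $\Hom(\mu_m,E'[m]/C')$, each generator accounting for density at least~$1/m$. If ${m>1}$, apply item~(\ref{ichar}) of Proposition~\ref{psym} to the subgroup $E'[m]/C'$ of $E'/C'$. It shows that ${\gg\varphi(m)\gg m}$ generators occur in~$O$.

At ${p\mid f}$, the inertia group of~$\calK$ acts trivially away from~$p$, and its orbits on the non-zero vectors modulo~$p$ have density at least $1/(6d)$. Fixing a class modulo~$M$ costs a constant factor. Together with the claim, this proves item~(\ref{idens}).
\end{proof}

\section{Proof of Theorem~\ref{tdeg}}
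\label{sproof}

Consider a sequence of Runge points~$P$ over fields~$K$ of degree at most~$d$, with ${h=\height(P)\to\infty}$. It suffices to show that a subsequence satisfies the three exceptional conditions of the theorem.

Choose $E/K$ with invariant $j(P)$. There are finitely many singular moduli of bounded degree, so we may assume that~$E$ is non-CM. The Galois orbits of cusps of~$X_G$ correspond to the orbits of $\gal\bigl(K(X(N))/K(X_G)\bigr)$ on $\Omega_N(E)$, and~$\GG_K$ acts on $\Omega_N(E)$ through a subgroup of this group. So the Runge condition implies that
\begin{equation}
\label{erunge}
\text{$\GG_K$ has more than $|S|$ orbits on $\Omega(E)$.}
\end{equation}
This is all we need to know about~$N$ and~$G$. We use the notation of Section~\ref{sorb}.

\subsection{Two Orbits Sharing a Place}

For each orbit~$O$, choose a curve ${E_O=E_{m'}}$ as in item~(\ref{idens}) of Proposition~\ref{porb}. Proposition~\ref{pequi} in level~$Mmf$, together with~(A) and~(\ref{elf}), gives
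$$
\sum_{v\,:\,x_v(E_O)\in O}n_v\height_v(E_O)\gg(6d)^{-\omega(f)}h=h^{1-o(1)}.
$$
When ${\height_v(E_O)>0}$, the condition ${x_v(E_O)\in O}$ depends only on the place of~$K$ below~$v$. A finite place with ${\height_v(E_O)>0}$ belongs to~$S$. So we can assign to~$O$ a place ${v\in S}$ with ${x_v(E_O)\in O}$ that either is finite or satisfies ${\height_v(E_O)\gg(6d)^{-\omega(f)}h}$.

By~(\ref{erunge}), two distinct orbits~$O$ and~$O'$ receive the same place~$v$. Then ${x_v(E_O)\ne x_v(E_{O'})}$, so~$v$ is infinite. Realize the period lattices of~$E_O$ and~$E_{O'}$ at~$v$ as ${\Lambda\subset\Lambda'}$, of index at most~$m$ and with covolumes~$V$ and~$V'$. Their shortest vectors have squared lengths $V/\im\tau$ and $V'/\im\tau'$. These vectors are not proportional, so the product of their lengths is at least~$V'$. Hence ${\im\tau\cdot\im\tau'\le V/V'\le m}$, and therefore
$$
h^2\ll(6d)^{2\omega(f)}m .
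$$
Comparing with~(\ref{elf}), we find ${f\ll(12d)^{\omega(f)}}$. So~$f$ is bounded, and we may assume it constant. It follows that
\begin{equation}
\label{esqrt}
h\ll\sqrt m ,
\end{equation}
and in particular ${m>1}$.

\subsection{Transitivity}
\label{sstrans}

Apply item~(\ref{iorb}) of Proposition~\ref{psym} with~$Mf$ in place of~$M$. By item~(\ref{ilev}) of Proposition~\ref{porb}, a single $\GG_{K_0}$-orbit contains all ${x\in\Omega(E)}$ with ${x[m]\in C}$.

Let ${p\mid m}$. Item~(\ref{iconj}) of Proposition~\ref{psym}, applied to~$C_p$, gives an element of~$\GG_{K_0}$ that moves the vertex~$E$ of~$\calT_p$ to its neighbor $E/C_p$, and fixes the vertex~$E$ of~$\calT_{p'}$ for the other primes ${p'\mid m}$. So the center in~$\calT_p$ is the midpoint of the edge from~$E$ to $E/C_p$. Our element reverses this edge and fixes the corresponding edges of the~$\calT_{p'}$.

An element ${x\in\Omega(E)}$ defines an end of~$\calT_p$, which lies on the side of $E/C_p$ exactly when ${x[p]\in C_p}$. Hence every~$x$ can be moved to one with ${x[m]\in C}$. We conclude that \textsl{$\GG_{K_0}$ acts transitively on $\Omega(E)$}.

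\subsection{Counting the Places and Completing the Proof}
\label{ssend}

By transitivity,~$\GG_K$ has at most ${[K:K_0]}$ orbits. So~(\ref{erunge}) gives
$$
[K:K_0]>|S|\ge\tfrac12[K:\Q].
$$
Therefore ${K_0=\Q}$, and~$E$ is a $\Q$-curve.

Let~$\ell$ be a place of~$\Q$ whose decomposition group ${\mathcal D\subset\GG_\Q}$ fixes an element of $\Omega(E)$. Then the set $\GG_K\backslash\GG_\Q/\mathcal D$ of places of~$K$ above~$\ell$ maps onto the set of $\GG_K$-orbits. By~(\ref{erunge}), these places cannot all lie in~$S$.

Suppose that ${|j(E)|_v>1}$ for a finite place ${v\mid\ell}$. All conjugates of~$E$ are isogenous to~$E$, so the same holds at every place above~$\ell$, and all these places lie in~$S$. But the decomposition group of~$v$ fixes $x_v(E)$, a contradiction. Thus $j(E)$ is an algebraic integer.

The map ${\sigma\mapsto\deg\gamma_\sigma}$ is a homomorphism ${\GG_\Q\to\Q^\times/\Q^{\times2}}$. It cuts out a compositum~$F$ of quadratic fields, contained in $\Q(j(E))$. Let~$\sigma$ be complex conjugation. Then ${\gamma_\sigma\circ\sigma}$ acts on $H_1(E(\C),\Z)$ with determinant $-\deg\gamma_\sigma$ and scalar square, so its eigenvalues are $\pm\sqrt{\deg\gamma_\sigma}$. If they were rational, an eigenvector would give an element of $\Omega(E)$ fixed by~$\sigma$. This is impossible, because~$S$ contains all infinite places. Hence~$F$ is imaginary, and it contains an imaginary quadratic field. \hfill$\square$

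\section{Special Case: $\Q$-curves}
\label{sq}

We keep the subsequence and the notation of Section~\ref{sproof}. We show that very few small primes split in~$F$, and deduce Theorems~\ref{tfield} and~\ref{trh}. Below, ${\eps>0}$ is arbitrarily small and fixed.

The group~$\GG_F$ moves each vertex of each tree~$\calT_\ell$ by an even distance. So it fixes the central vertex, or both ends of the central edge. Following~\cite{El04}, choose such a fixed vertex for every~$\ell$, taking~$E$ itself when ${\ell\mid m}$. This gives a curve~$E_0$ isogenous to~$E$ and, with~$C_0$ the image of~$C$, a point
$$
P_0=(E_0,C_0)\in Y_0(m)(F).
$$
Its $j$-invariant is integral, and ${\height(P_0)\sim h}$ by~(A) and~(B). By Proposition~\ref{pcomp} and~(\ref{esqrt}),
\begin{equation}
\label{ep0}
\height(P_0)\ll\sqrt m,\qquad\hh(P_0)\ll\sqrt m .
\end{equation}

\begin{lemma}
\label{lendo}
Let ${1\le B\le m}$. Let~$\calL$ be a set of primes ${\ell\nmid6m}$ such that, at some place above~$\ell$, the reduction of $(E_0,C_0)$ over~$\bar\F_\ell$ has an endomorphism ${\alpha\notin\Z}$ of degree at most~$B$. Then
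$$
\sum_{\ell\in\calL}\log\ell\ll m^\eps\bigl(B^{1/2}m^{1/6}+B^{3/2}m^{-1/2}\bigr).
$$
\end{lemma}

\begin{proof}
Put ${Z=\max\{B,m^{2/3}\}}$. Since ${\deg(wP_0,P_0)\ge m}$, Proposition~\ref{ppos} and~(\ref{ep0}) give
\begin{equation}
\label{ediag}
\sum_{n\ge1}e^{-2\pi n/Z}a(H_nP_0,P_0)\ll\sqrt m\,\bigl(\sqrt Z+Z^2/m\bigr)\ll Z^2m^{-1/2},
\end{equation}
where $a(\cdot,P_0)$ is extended linearly to divisors.

Fix ${\ell\in\calL}$, and consider the degrees~$n$ of the endomorphisms ${r+s\alpha}$ with ${1\le r\le\sqrt Z}$ and ${1\le s\le\sqrt{Z/B}}$. They are at most~$4Z$. For fixed~$s$, the degree is a monic quadratic polynomial in~$r$ with negative discriminant of size $O(Z)$. It is divisible by~$\ell$ for at most ${2\sqrt Z/5+2}$ values of~$r$, shares a factor with~$m$ for $o(\sqrt Z)$ values, and is a square for $O(Z^{1/4})$ values. By the divisor bound, each~$n$ arises $O(m^\eps)$ times. So we obtain ${\gg m^{-\eps}ZB^{-1/2}}$ distinct non-square degrees~$n$ prime to~$\ell m$.

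For such~$n$, the $F$-rational divisor $H_nP_0$ does not contain~$P_0$. Its reduction contains that of~$P_0$, because the kernel of ${r+s\alpha}$ is \'etale and lifts. By~(\ref{eapos}), the places above~$\ell$ contribute at least $d^{-1}\log\ell$ to $a(H_nP_0,P_0)$. Summing over~$n$ and~$\ell$ and comparing with~(\ref{ediag}) gives the result.
\end{proof}

If ${\ell\nmid6m}$ splits completely in~$F$, then the reduction of~$P_0$ is $\F_\ell$-rational, and Frobenius is an endomorphism of degree~$\ell$. So for fixed ${0<\delta\le1/3}$ the lemma gives
\begin{equation}
\label{esplit}
\sum_{\substack{\ell\le B\\ \ell\text{ totally split in }F}}\log\ell=o(B),\qquad B=m^{1-\delta}.
\end{equation}

\paragraph{Proof of Theorem~\ref{tfield}}
If the theorem fails, we may take a sequence in which~$K$ is constant. Along a subsequence~$F$ is constant as well. Since ${m\to\infty}$, the estimate~(\ref{esplit}) contradicts the prime number theorem for arithmetic progressions. \hfill$\square$

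\bigskip

For Theorem~\ref{trh} we also need to bound the discriminant of~$F$.

\begin{lemma}
\label{ldisc}
We have ${\log\Delta_F\ll m^{1/3+\eps}}$.
\end{lemma}

\begin{proof}
Let ${\sigma\ne1}$ be an element of $\gal(F/\Q)$, and let~$\calL$ be the set of primes ${\ell\nmid6m}$ whose inertia group contains~$\sigma$. Since~$F$ has bounded degree, it suffices to bound $\sum_{\ell\in\calL}\log\ell$. The points~$P_0^\sigma$ and~$P_0$ have the same reduction above these primes. The integer ${n=\deg(P_0^\sigma,P_0)}$ is not a square, by the definition of~$F$; in particular, the two points are distinct.

If ${n\le m^{1/3}}$, the common reduction has an endomorphism of degree~$n$, and we apply Lemma~\ref{lendo} with ${B=m^{1/3}}$.

If ${n>m^{1/3}}$, apply Proposition~\ref{ppos} to~$P_0^\sigma$ and~$P_0$ with ${Z=m^{1/3}}$. The right-hand side is $O(\sqrt m)$, by~(\ref{etheta}) and~(\ref{ep0}). On the left, the term ${R=P_0^\sigma}$ is ${\gg m^{1/6}\sum_{\ell\in\calL}\log\ell}$, by~(\ref{etheta}) and~(\ref{eapos}).
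\end{proof}

\paragraph{Proof of Theorem~\ref{trh}}
If either assertion fails, there is a sequence of Runge points for which the ratio of~$h$ to the proposed bound tends to infinity. Then ${h\to\infty}$, and we are in the situation above. Under $\mathrm{RH}(\Theta)$, the explicit formula gives
$$
\sum_{\ell\le B}\chi(\ell)\log\ell\ll B^\Theta\log B\,\log(B\Delta_F)
$$
for every non-trivial character~$\chi$ of $\gal(F/\Q)$. Hence the sum in~(\ref{esplit}) equals
$$
\bigl(1+o(1)\bigr)\frac B{[F:\Q]}+O\bigl(B^\Theta\log B\,\log(B\Delta_F)\bigr).
$$
Comparing the two expressions for small~$\delta$, we obtain ${\log\Delta_F\gg m^{1-\Theta-\eps}}$ for every ${\eps>0}$. Since ${h\ll\sqrt m}$ and ${\Delta_F\le\Delta_K}$, this proves the first assertion. If ${\Theta<2/3}$, it contradicts Lemma~\ref{ldisc}, which proves the second. \hfill$\square$

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BP11}
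\textsc{Yu.~Bilu, P.~Parent}, Runge's method and modular curves, \textit{Int. Math. Res. Not.} (2011), 1997--2027; arXiv:0907.3306.

\bibitem{BP11a}
\textsc{Yu.~Bilu, P.~Parent}, Serre's uniformity problem in the split Cartan case, \textit{Ann. of Math.} \textbf{173} (2011), 569--584.

\bibitem{CT13}
\textsc{A.~Cadoret, A.~Tamagawa}, A uniform open image theorem for $\ell$-adic representations,~II, \textit{Duke Math.~J.} \textbf{162} (2013), 2301--2344.

\bibitem{CP18}
\textsc{P.~L.~Clark, P.~Pollack}, Pursuing polynomial bounds on torsion, \textit{Israel J. Math.} \textbf{227} (2018), 889--909.

\bibitem{Do79}
\textsc{E.~Dobrowolski}, On a question of Lehmer and the number of irreducible factors of a polynomial, \textit{Acta Arith.} \textbf{34} (1979), 391--401.

\bibitem{DR79}
\textsc{B.~Dwork, P.~Robba}, On natural radii of $p$-adic convergence, \textit{Trans. Amer. Math. Soc.} \textbf{256} (1979), 199--213.

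\bibitem{El04}
\textsc{N.~Elkies}, On elliptic $K$-curves, in \textit{Modular Curves and Abelian Varieties}, Progr. Math. \textbf{224}, Birkh\"auser, 2004, 81--91.

\bibitem{GR14}
\textsc{\'E.~Gaudron, G.~R\'emond}, Th\'eor\`eme des p\'eriodes et degr\'es minimaux d'isog\'enies, \textit{Comment. Math. Helv.} \textbf{89} (2014), 343--403.

\bibitem{GJ72}
\textsc{R.~Godement, H.~Jacquet}, \textit{Zeta Functions of Simple Algebras}, Lecture Notes in Math. \textbf{260}, Springer, 1972.

\bibitem{Ka04}
\textsc{K.~Kato}, $p$-adic Hodge theory and values of zeta functions of modular forms, \textit{Ast\'erisque} \textbf{295} (2004), 117--290.

\bibitem{KL81}
\textsc{D.~S.~Kubert, S.~Lang}, \textit{Modular Units}, Grundlehren Math. Wiss. \textbf{244}, Springer, 1981.

\bibitem{LF16}
\textsc{S.~Le Fourn}, Surjectivity of Galois representations associated with quadratic $\Q$-curves, \textit{Math. Ann.} \textbf{365} (2016), 173--214. (Theorem~5.2 is Theorem~4.2 in arXiv:1212.4713.)

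\bibitem{Ma69}
\textsc{Yu.~I.~Manin}, The $p$-torsion of elliptic curves is uniformly bounded, \textit{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{33} (1969), 459--465.

\bibitem{Ma77}
\textsc{B.~Mazur}, Modular curves and the Eisenstein ideal, \textit{Publ. Math. IHES} \textbf{47} (1977), 33--186.

\bibitem{Me96}
\textsc{L.~Merel}, Bornes pour la torsion des courbes elliptiques sur les corps de nombres, \textit{Invent. Math.} \textbf{124} (1996), 437--449.

\bibitem{Mu65}
\textsc{D.~Mumford}, A remark on Mordell's conjecture, \textit{Amer. J. Math.} \textbf{87} (1965), 1007--1016.

\bibitem{OAI26}
\textsc{OpenAI}, The quasi-Riemann hypothesis: a zero-free half-plane ${\re s>7/8}$, preprint, 2026, \url{github.com/openai/math}.

\bibitem{Pa19}
\textsc{F.~Pazuki}, Modular invariants and isogenies, \textit{Int. J. Number Theory} \textbf{15} (2019), 569--584.

\bibitem{Sel65}
\textsc{A.~Selberg}, On the estimation of Fourier coefficients of modular forms, \textit{Proc. Sympos. Pure Math.} \textbf{8} (1965), 1--15.

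\bibitem{Se68}
\textsc{J.-P.~Serre}, \textit{Abelian $\ell$-adic Representations and Elliptic Curves}, Benjamin, 1968.

\bibitem{Se72}
\textsc{J.-P.~Serre}, Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques, \textit{Invent. Math.} \textbf{15} (1972), 259--331.

\bibitem{Sh77}
\textsc{G.~Shimura}, On the periods of modular forms, \textit{Math. Ann.} \textbf{229} (1977), 211--221.

\bibitem{Th05}
\textsc{A.~Thuillier}, \textit{Th\'eorie du potentiel sur les courbes en g\'eom\'etrie analytique non archim\'edienne. Applications \`a la th\'eorie d'Arakelov}, thesis, Universit\'e de Rennes~1, 2005.

\bibitem{Zh93}
\textsc{S.~Zhang}, Admissible pairing on a curve, \textit{Invent. Math.} \textbf{112} (1993), 171--193.

\bibitem{Zy24}
\textsc{D.~Zywina}, Improved bounds for integral points on modular curves using Runge's method, arXiv:2403.14904.

\end{thebibliography}
}

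\end{document}
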